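\documentclass[12pt]{amsart}

\usepackage{amsfonts, amssymb, amsthm, amsmath}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\renewcommand{\phi}{\varphi}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Dh}{\widehat{\mathbb{D}}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Pol}{\mathcal{P}}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\rea}{Re}
\DeclareMathOperator{\ima}{Im}

\title{Hypercyclic Toeplitz operators via Liouville's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give direct proofs of the theorems of Abakumov, Baranov, Charpentier and Lishanskii on hypercyclic Toeplitz operators with rational antianalytic part. An application of Liouville's theorem replaces both Solomyak's description of cyclic families and Yakubovich's functional model. For symbols with monotone argument, we also remove the smoothness assumption.
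\end{abstract}

\maketitle
\sloppy

\section{Introduction and main results}

Let $H^2$ be the Hardy space of the unit disc $\D$, let $\T=\partial\D$, and let $P_+$ be the orthogonal projection of $L^2(\T)$ onto $H^2$. A symbol $\psi\in L^\infty(\T)$ defines the \emph{Toeplitz operator} $T_\psi f=P_+(\psi f)$ on $H^2$. We write $\Dh=\C\setminus\overline{\D}$ and denote the disc algebra by $A(\D)$.

An operator is \emph{hypercyclic} if one of its orbits is dense. The first Toeplitz examples are due to S.~Rolewicz \cite{rol}. Antianalytic symbols were treated by G.~Godefroy and J.~Shapiro \cite{gosh}, tridiagonal matrices by S.~Shkarin \cite{sh}, and symbols with polynomial antianalytic part by A.~Baranov and A.~Lishanskii \cite{barl}. E.~Abakumov, A.~Baranov, S.~Charpentier and A.~Lishanskii \cite{abcl} then found three sufficient conditions for the symbols
\begin{equation}
\label{fg}
\Phi(z)=R(1/z)+\phi(z),\qquad \phi\in A(\D),
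\end{equation}
where $R$ is rational of degree $N\ge1$ and has no poles in $\overline{\D}$. Two of these conditions allow the valence of $\Phi$ to vary. Their proofs depend on B.~Solomyak's description of all cyclic families of certain analytic Toeplitz operators \cite{sol}. Later, E.~Fricain, S.~Grivaux and M.~Ostermann \cite{fgo} developed a much broader theory for smooth symbols, which rests on D.~Yakubovich's similarity model in Smirnov spaces \cite{yak}. In this note we prove the three theorems of \cite{abcl} using only the Godefroy--Shapiro Criterion and classical function theory.
\medskip

A symbol \eqref{fg} has $N$ poles in $\D$. Zeros, poles and preimages are always counted with multiplicity. The \emph{valence} of a point is the number of its preimages in $\D$, and a function is \emph{$N$-valent} if no valence exceeds $N$. Throughout, $\Phi$ is given by \eqref{fg} and satisfies
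\begin{equation}
\label{spe}
\D\setminus\overline{\Phi(\D)}\ne\emptyset,\qquad
\Dh\setminus\overline{\Phi(\D)}\ne\emptyset .
\end{equation}
For $\lambda\notin\overline{\Phi(\D)}$ we put
\[
h_\lambda=\frac1{\Phi-\lambda}\in A(\D),\qquad
M_\lambda=\overline{\rm span}\,\{z^jh_\lambda^n:\ 0\le j<N,\ n\ge0\}\subset H^2 .
\]
We start from the following reduction, which comes from \cite{barl,abcl}. Its short proof is included below.

\begin{proposition}
\label{red}
Suppose that $M_\lambda=H^2$. Let $U$ be a nonempty open subset of the component of $\C\setminus\overline{\Phi(\D)}$ containing $\lambda$. Then the eigenvectors of $T_\Phi$ with eigenvalues in $U$ span a dense subspace of $H^2$.
\end{proposition}

The symbol $\Phi$ is \emph{of general position} if it is analytic near $\T$, its derivative has no zeros on $\T$, and the only self-intersections of the curve $\Phi(e^{it})$ are finitely many transversal double points. The valence is constant on each component of $\C\setminus\Phi(\T)$. Two components are \emph{adjacent} if their boundaries share an arc of the curve.

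\begin{theorem}
\label{dvc}
Let $\Phi$ be $N$-valent and of general position, and let the Decreasing Valence Condition hold\textup:
\smallskip

{\bf (DVC)} There are $\lambda_0\in\D$ and $\lambda_1\in\Dh$ outside $\overline{\Phi(\D)}$ with the following property. For $j=0,1$, every component of $\C\setminus\Phi(\T)$ of valence $k\ge1$ is the last term of a chain of components $G_0,\dots,G_k$, where $\lambda_j\in G_0$, the valence of $G_i$ is $i$, and consecutive terms are adjacent.
\smallskip

Then $T_\Phi$ is hypercyclic.
\end{theorem}

\begin{theorem}
\label{iac}
Let the Increasing Argument Condition hold\textup:
\smallskip

{\bf (IAC)} For some $\lambda\notin\overline{\Phi(\D)}$, a continuous branch of $\arg h_\lambda(e^{it})$ is strictly increasing.
\smallskip

Then $T_\Phi$ is hypercyclic.
\end{theorem}

\begin{theorem}
\label{mvc}
Let the Maximal Valence Condition hold\textup:
\smallskip

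{\bf (MVC)} Every point of $\Phi(\overline{\D})$ has exactly $N$ preimages in $\overline{\D}$.
\smallskip

Then $T_\Phi$ is hypercyclic.
\end{theorem}

These are Theorems 1.5, 1.4 and 1.3 of \cite{abcl}, respectively. Theorem \ref{iac} is stronger than the original, which also requires $h_\lambda(\T)$ to be a finite union of $C^2$-smooth arcs.

\begin{remark}
We have made explicit two hypotheses that the proofs in \cite{abcl} use. First, $N$-valence is not listed in \cite[Theorem 1.5]{abcl}. It is invoked in Section 4.3 there, and the theorem is false without it (Example \ref{ex1}). Second, \eqref{spe} is printed in \cite{abcl} without the closures, but is applied with them in Section 4.2 there, and we read it in the same way. This reading matters only for Theorem \ref{iac}: condition (DVC) contains \eqref{spe}, and under (MVC) the two versions are equivalent (see Section \ref{smvc}).
\end{remark}

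The method is as follows. Divide a monic polynomial of degree $N$ by $h_\lambda-w$, choosing the polynomial so that the quotient has no poles in $\D$. We show that, modulo $M_\lambda$, the quotient does not depend on this choice and is an entire function of $w$. It tends to zero at infinity, so it vanishes. This means that $M_\lambda$ is invariant under multiplication by $z$, and hence $M_\lambda=H^2$.

Several ingredients have earlier sources. Applying Liouville's theorem to a local resolvent is a standard device of spectral theory. Steps 1 and 2 in Section \ref{sdvc} are elementary versions, for analytic curves, of the passage between adjacent components in \cite{fgo}; Step 2 also plays the role of Solomyak's condition on holes. Formula \eqref{wh} is a Wiener--Hopf factorization, like the formula for eigenvectors in \cite{yak}. Theorem \ref{mvc} never depended on Solomyak's work and is included for completeness. As in \cite{barl}, we derive it from Mergelyan's theorem.
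\medskip

Section \ref{exa} contains two examples concerning the hypotheses. All proofs are in Section \ref{suff}. The proof of Theorem \ref{dvc} is complete at the end of Section \ref{sdvc}.

\section{Examples}
\label{exa}

\begin{example}
\label{ex1}
Let $h(z)=z^2+z-1$ and $\Phi=6/h$. Then $N=1$ and $|\Phi|\ge2$ in $\D$. The curve $h(\T)$ is a lima\c{c}on with an inner loop. It is of general position, and its three complementary components have valences $0,1,2$. Thus (DVC) holds with $\lambda_0=0$ and $\lambda_1=3/2$. However, for $\mu=\Phi(-1/2)$ the function $\Phi-\mu$ has two zeros and one pole in $\D$. So $T_\Phi-\mu$ has index $-1$, the adjoint of $T_\Phi$ has an eigenvector, and $T_\Phi$ is not hypercyclic.
\end{example}

\begin{example}
Let $\theta$ be strictly increasing and H\"older continuous, but not absolutely continuous, with $\theta(t+2\pi)=\theta(t)+2\pi N$. By Privalov's theorem, there is $u\in A(\D)$ with $\ima u(e^{it})=\theta(t)-Nt$. For large $c>0$, Theorem \ref{iac} applies to $\Phi=cz^{-N}e^{-u}$, since $\arg h_0(e^{it})=\theta(t)$. The set $h_0(\T)$ has infinite length, so this symbol is not covered by \cite[Theorem 1.4]{abcl}. Indeed, $h_0$ is at most $N$-to-one on $\T$. Finite length would make it of bounded variation, and hence absolutely continuous by the F.~and M.~Riesz theorem.
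\end{example}

\section{Sufficient conditions}
\label{suff}

In each case, hypercyclicity follows from Proposition \ref{red} and the next result \cite{gosh}.

\begin{theorem*}[Godefroy--Shapiro Criterion]
Let $T$ be a bounded operator on a separable Banach space. Suppose that its eigenvectors with eigenvalues in $\D$ span a dense subspace, and that so do those with eigenvalues in $\Dh$. Then $T$ is hypercyclic.
\end{theorem*}

We write $\Pol_n$ for the space of polynomials of degree less than $n$. We often use the following form of the identity theorem: if an analytic $H^2$-valued function on a domain maps a nonempty open set into a closed subspace, then it maps the whole domain into that subspace.

\subsection{Eigenfunctions and proof of Proposition \ref{red}}
Let $B$ be the monic polynomial of degree $N$ whose zeros are the poles of $\Phi$ in $\D$. For $\mu\notin\overline{\Phi(\D)}$, the function $B(\Phi-\mu)$ is invertible in $A(\D)$. If $p\in\Pol_N$, then
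\[
e_\mu=\frac{p}{B(\Phi-\mu)}\qquad\text{satisfies}\qquad (T_\Phi-\mu)e_\mu=P_+(p/B)=0 .
\]
By the identity theorem, the closed span of the eigenvectors with eigenvalues in $U$ contains $e_\mu$ for all $\mu$ near $\lambda$. It therefore contains the Taylor coefficients of
\[
e_\mu=\frac{h_\lambda}{B}\sum_{n\ge0}(\mu-\lambda)^n\,p\,h_\lambda^n .
\]
So it contains $(h_\lambda/B)M_\lambda$, which equals $H^2$ because $h_\lambda/B$ is invertible. \qed

\subsection{The main lemma}
Fix $\lambda\notin\overline{\Phi(\D)}$ and write $h=h_\lambda$, $M=M_\lambda$, $\Gamma=h(\T)$. Valences now refer to $h$. For $w\notin\Gamma$, put
\[
E_w=\Big\{\frac{p}{h-w}:\ p\in\Pol_N\Big\}\cap H^2 ,
\]
and call $w$ \emph{good} if $E_w\subset M$. Expansion in a geometric series shows that all $w$ with $|w|>\|h\|_\infty$ are good.

\begin{lemma}
\label{liou}
Let $h$ be $N$-valent, and let every $w\notin\Gamma$ be good. For $g\in H^2\ominus M$ and $w\notin\Gamma$, put
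\[
F_g(w)=\Big\langle\frac{q}{h-w},\,g\Big\rangle ,
\]
where $q$ is any monic polynomial of degree $N$ with $q/(h-w)\in H^2$. Then $F_g(w)$ does not depend on $q$. If every $F_g$ extends to an entire function, then $M=H^2$.
\end{lemma}

\begin{proof}
Such a $q$ exists by $N$-valence, and two admissible quotients differ by an element of $E_w\subset M$. For large $w$ we may take $q=z^N$, which gives
\[
F_g(w)=-\sum_{n\ge0}w^{-n-1}\langle z^Nh^n,g\rangle .
\]
If $F_g$ is entire, it vanishes by Liouville's theorem. Hence $z^Nh^n\in M$ for all $n$, and so $zM\subset M$. Since $1\in M$, we get $M=H^2$.
\end{proof}

\subsection{Proof of Theorem \ref{dvc}}
\label{sdvc}
It suffices to prove that $M=H^2$ for $\lambda=\lambda_0$ and for $\lambda=\lambda_1$. The function $h$ is analytic near $\overline{\D}$ and of general position. The chains in (DVC) become chains of components of $\C\setminus\Gamma$ that start at the unbounded one.

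Let $w_0\in\Gamma$ have $j$ preimages in $\D$. If $w_0$ is a simple point of $\Gamma$, the valences on its two sides are $j$ and $j+1$. If it is a double point, the valences in the four sectors are $j$, $j+1$, $j+2$, $j+1$. In particular, no point has more than $N$ preimages in $\overline{\D}$.

Now let $w_0\in\C$ be any point, and let it have $k$ preimages in $\overline{\D}$. Fix $r>1$ so close to $1$ that it has no others in $\{|z|\le r\}$. For $w$ near $w_0$, let $Q_w$ be the monic polynomial whose zeros are the $k$ zeros of $h-w$ in $\{|z|<r\}$. It depends analytically on $w$, because the power sums of these zeros are given by contour integrals. By Cauchy's formula on $\{|z|=r\}$,
\begin{equation}
\label{loc}
w\mapsto\frac{Q_w}{h-w}\quad\text{is an analytic $H^2$-valued function near $w_0$.}
\end{equation}
On a component of valence $k$ we have $E_w=\Pol_{N-k}\,Q_w/(h-w)$. So, by the identity theorem, a component is good as soon as it contains a nonempty open set of good points. In particular, the unbounded component is good.
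\medskip

\emph{Step 1\textup: components of positive valence are good.}
Let a component $G$ of valence $k$ be adjacent to a good component $G'$ of valence $k-1$. Take a simple point $w_0$ on their common arc. It has $k$ preimages in $\overline{\D}$. For $p\in\Pol_{N-k}$, the function $pQ_w/(h-w)$ is analytic near $w_0$, and it belongs to $E_w\subset M$ when $w\in G'$. Hence it belongs to $M$ also when $w\in G$, and there these functions fill $E_w$. Thus $G$ is good. Now apply this along the chains given by (DVC).
\medskip

\emph{Step 2\textup: bounded components of valence $0$ are good.}
The boundary of such a component $G$ contains a double point $w_0$. Otherwise $\partial G$ would be open and closed in $\Gamma$, so $\Gamma$ would be a Jordan curve around $G$, and the valence on $G$ would not be $0$. The sectors at $w_0$ have valences $0,1,2,1$, whence $N\ge2$.

Near $w_0$ we have $Q_w=(z-\zeta_1(w))(z-\zeta_2(w))$, where $\zeta_1(w)\ne\zeta_2(w)$ are local inverses of $h$. Let $p\in\Pol_{N-1}$. By \eqref{loc}, the $H^2$-valued function $p\,(z-\zeta_1(w))/(h-w)$ is analytic in the half-neighbourhood of $w_0$ where $|\zeta_2(w)|>1$. By Step 1, it lies in $M$ in the sector where also $|\zeta_1(w)|<1$. Hence it lies in $M$ for all $w\in G$ near $w_0$. The same holds with $\zeta_1$ and $\zeta_2$ exchanged. Since
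\[
(z-\zeta_1(w))\Pol_{N-1}+(z-\zeta_2(w))\Pol_{N-1}=\Pol_N ,
\]
the component $G$ is good.
\medskip

\emph{Step 3\textup: conclusion.}
Every $w\notin\Gamma$ is now known to be good. Near any $w_0\in\C$ we may compute $F_g$ with $q=z^{N-k}Q_w$. So $F_g$ extends to an entire function by \eqref{loc}, and Lemma \ref{liou} gives $M=H^2$. \qed

\subsection{Proof of Theorem \ref{iac}}
Let $\lambda$ be as in (IAC). A root of $h(z)=w$ can no longer be followed outside the disc, so we stop it when it reaches $\T$.

The argument of $h$ increases by $2\pi N$ along $\T$. Thus exactly $N$ points of $\T$ are mapped to each ray from the origin, and $\Gamma$ has zero area. For $\zeta\in\T$ and $w\in\C$, put
\[
\gamma_\zeta=\{sh(\zeta):s\ge1\},\qquad
Z_w=\{\zeta\in\T:w\in\gamma_\zeta\},\qquad
\ell_w(\zeta)=\Log\Big(1-\frac{w}{h(\zeta)}\Big).
\]
Here $\Log$ is the principal branch, so $\ell_w$ is defined off the finite set $Z_w$. For $w\notin\Gamma$, let $Q_w$ now be the monic polynomial whose zeros are the zeros of $h-w$ in $\D$ together with the points of $Z_w$.

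As $\zeta$ runs over $\T$, the function $\ell_w$ follows a continuous branch of $\log((h-w)/h)$, except that, by (IAC), it jumps by $+2\pi i$ at each point of $Z_w$. The argument principle and integration by parts give
\begin{equation}
\label{sums}
\sum_{Q_w(a)=0}a^n-\sum_{Q_0(a)=0}a^n
=\frac1{2\pi i}\int_\T\zeta^n\,d\ell_w(\zeta)
=-n\,\widehat{\ell_w}(-n),\qquad n\ge0 .
\end{equation}
(This is a Stieltjes integral. The contribution of the continuous branch is the limit of the corresponding integrals over smaller circles.)

For $n=0$ we get $\deg Q_w=N$. So \emph{the valence of $w\notin\Gamma$ is $N-\#Z_w$}, and $h$ is $N$-valent. It also follows that $\C\setminus h(\overline{\D})$ is stable under multiplication by $s\ge1$. Hence $\C\setminus\overline{\Phi(\D)}$ is connected, and by \eqref{spe} and Proposition \ref{red} it suffices to prove that $M=H^2$.

For $n\ge1$, the identities \eqref{sums} say that $\ell_w-P_+\ell_w=\log(Q_w/Q_0)$, with the branch in $\Dh$ that vanishes at infinity. Therefore
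\begin{equation}
\label{wh}
\frac{Q_w}{h-w}=\frac{Q_0}{h}\,\exp(-P_+\ell_w),\qquad w\notin\Gamma .
\end{equation}
This holds a.e.\ on $\T$, and hence in $\D$, since both sides are in the Nevanlinna class.

\begin{lemma}
\label{hold}
Put $\beta=1/(12N)$. If $w,w'$ lie on the same closed ray from the origin, then $\|\ell_w-\ell_{w'}\|_{2}\le C|w-w'|^\beta$, where $C$ depends only on $h$.
\end{lemma}

\begin{proof}
Let $w\notin\Gamma\cup\{0\}$. Write $h-w=bv$, where $b$ is a Blaschke product of degree at most $N$ and $v$ is invertible in $A(\D)$. On $\T$, the function $h-w$ meets the line $\mathbb{R}w$ at only $2N$ points. So over one turn, starting at one of these points, its argument oscillates by at most $2N\pi$. The same bound holds for $b$. Adjusting the unimodular constant in $b$, we get $|\arg v|\le2N\pi$ on $\T$, and hence in $\D$. Thus $|v|^{-2\beta}\le2\rea v^{-2\beta}$. By Harnack's inequality, for each $a\in\D$,
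\[
\big\||h-w|^{-\beta}\big\|_2^2\le2\rea v^{-2\beta}(0)\le C_a|v(a)|^{-2\beta}\le C_a|h(a)-w|^{-2\beta}.
\]
Using two points $a$ at which $h$ has different values, we get a bound independent of $w$. By Fatou's lemma, it holds for all $w\in\C$. Finally, $\ell_w-\ell_{w'}=\Log x$ a.e.\ on $\T$, where $x=(h-w)/(h-w')$, and
\[
|\Log x|\le C\big(|x-1|^\beta+|x^{-1}-1|^\beta\big)
=C|w-w'|^\beta\big(|h-w'|^{-\beta}+|h-w|^{-\beta}\big). \qedhere
\]
\end{proof}

The lemma has two consequences. First, by \eqref{sums} and Newton's identities, the coefficients of $Q_w$, which are bounded, are uniformly $\beta$-H\"older along rays. We extend them to $\Gamma$ by continuity along rays. Second, $w\mapsto\ell_w$ is continuous from $\C$ to $L^1(\T)$. Indeed, if $w_n\to w$, then $\ell_{w_n}\to\ell_w$ a.e., and the $L^2$ norms stay bounded.

\begin{lemma}
\label{ray}
Let $S$ be a segment of a ray from the origin. Let $c_w\in\Pol_N$, $w\in S$, satisfy $|c_w|\le K$ and $|c_w-c_{w'}|\le K|w-w'|^\beta$ on $\T$. Suppose that $c_w/(h-w)\in M$ for $w\in S\setminus\Gamma$. Then the improper integral $\int_S c_w(h-w)^{-1}dw$ converges in $H^2$ to an element of $M$ of norm at most $CK|S|^\beta$.
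\end{lemma}

\begin{proof}
The integral over a segment $[a,b]\subset S\setminus\Gamma$ lies in $M$. Given $z\in\T$, let $w_*$ be the point of $[a,b]$ nearest to $h(z)$, so that $|w-w_*|\le|w-h(z)|$ on $[a,b]$. Writing $c_w=c_{w_*}+(c_w-c_{w_*})$, we obtain, for a.e.\ $z$,
\[
\bigg|\int_a^b\frac{c_w(z)\,dw}{h(z)-w}\bigg|
\le K|\ell_b(z)-\ell_a(z)|+K\int_a^b|w-w_*|^{\beta-1}|dw| .
\]
By Lemma \ref{hold}, the $L^2$ norm of the right side is at most $CK|b-a|^\beta$. Since $S\cap\Gamma$ has at most $N$ points, this gives both the convergence and the bound.
\end{proof}

We now verify the hypotheses of Lemma \ref{liou}. Let $0\le k\le N$, and assume by induction that all points of $\C\setminus\Gamma$ of valence less than $k$ are good. One computation will show that points of valence $k$ are good if $k<N$, and that $F_g$ is entire if $k=N$. Points of valence $N$ are trivially good.
\medskip

\emph{Step 1\textup: a family of quotients.}
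If $k<N$, fix a point $w_0\notin\Gamma$ of valence $k$ and a polynomial $p\in\Pol_{N-k}$. Let $I_1,\dots,I_{N-k}$ be the closed arcs around the points of $Z_{w_0}$ on which $\arg(h/w_0)$ runs from $-\varepsilon$ to $\varepsilon$. Choose $r<|w_0|$ and a small $\varepsilon>0$ so that $|h|<r$ on these arcs, and put
\[
U=\{w:\ |w|>r,\ |\arg(w/w_0)|<\varepsilon\},\qquad J=\T\setminus\bigcup_jI_j .
\]
For $w\in U$, the arc $I_j$ contains exactly one point $\zeta_j(w)$ of $Z_w$, and this point depends only on $\arg w$. Put
\[
q_w=\frac{p\,Q_w}{\prod_j(z-\zeta_j(w))}\in\Pol_N .
\]
If $k=N$, simply take $U=\C$, $J=\T$ and $q_w=Q_w$.

In both cases, let $f_w=q_w/(h-w)$. If $\zeta\in J$ and $w\in(U\cap\gamma_\zeta)\setminus\Gamma$, then $q_w(\zeta)=0$ and $\#Z_w>N-k$. The induction hypothesis gives
\begin{equation}
\label{ind}
\frac{f_w}{\zeta-z}\in E_w\subset M .
\end{equation}

\emph{Step 2\textup: its $\bar\partial$-derivative.}
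Fix $z\in\D$. For $w\in U$ we have $\ell_w=\Log(w/h-1)\mp\pi i$ on $I_j$, with the minus sign before $\zeta_j(w)$ and the plus sign after it. The first term is analytic in $w\in U$. So the arc $I_j$ contributes $-\log(\zeta_j(w)-z)$, plus an analytic function of $w$, to the Cauchy integral $P_+\ell_w(z)$. By \eqref{wh}, for $w\in U\setminus\Gamma$,
\[
f_w(z)=a(w)e^{-u(w)},\qquad
u(w)=\frac1{2\pi i}\int_J\frac{\ell_w(\zeta)}{\zeta-z}\,d\zeta ,
\]
where $a$ is analytic and $u$ is continuous in all of $U$.

As a function of $w$, $\ell_w(\zeta)$ is analytic off $\gamma_\zeta$ and has a constant jump across it. Its distributional $\bar\partial$-derivative is the measure $\pi\,dw$ on $\gamma_\zeta$, oriented outwards. Hence $\bar\partial u$ is a locally finite measure. Mollifications of $u$ converge locally uniformly and their $\bar\partial$-derivatives converge weak-$*$, so $\bar\partial(ae^{-u})=-ae^{-u}\bar\partial u$. Thus, for $\chi\in C_c^\infty(U)$,
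\begin{equation}
\label{dbar}
\int_U\frac{q_w(z)}{h(z)-w}\,\bar\partial\chi(w)\,dA(w)
=\frac1{2i}\int_J\bigg(\int_{\gamma_\zeta}\chi(w)\,\frac{f_w(z)}{\zeta-z}\,dw\bigg)d\zeta ,
\end{equation}
where $dA$ is area measure.
\medskip

\emph{Step 3\textup: conclusion.}
By \eqref{ind}, Lemma \ref{ray} applies on $\gamma_\zeta$ to $c_w=\chi(w)q_w/(\zeta-z)$, with bounds independent of $\zeta\in J$. So the inner integrals in \eqref{dbar}, as functions of $z$, form a bounded family in $M$. This family is weakly measurable, since its values at each $z\in\D$ are measurable in $\zeta$. Hence the right side of \eqref{dbar} belongs to $M$.

The left side is continuous in $z\in\overline{\D}$, and $\int_{\operatorname{supp}\chi}|h(z)-w|^{-1}dA(w)$ is bounded in $z$. Pairing with $g\in H^2\ominus M$ and using Fubini's theorem, we see that $\langle f_w,g\rangle$ is locally integrable in $U$ and that
\[
\int_U\langle f_w,g\rangle\,\bar\partial\chi(w)\,dA(w)=0 .
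\]
The function $\langle f_w,g\rangle$ is continuous on $U\setminus\Gamma$, so by Weyl's lemma it extends analytically to $U$.

If $k<N$, this function vanishes for large $w$, where $f_w\in E_w\subset M$. Hence $f_{w_0}\in M$. As $p$ varies, the functions $f_{w_0}$ fill $E_{w_0}$, so $w_0$ is good. If $k=N$, the function is $F_g$, and Lemma \ref{liou} gives $M=H^2$. \qed

\subsection{Proof of Theorem \ref{mvc}}
\label{smvc}
Here the only difficulty is to see that $\Phi(\D)$ is a Jordan domain, which is stated without proof in \cite{barl}. Concerning multiplicities on $\T$, we use only that each preimage counts at least once.

\begin{lemma}
\label{proper}
Under {\rm (MVC)}, the curve $\Sigma=\Phi(\T)$ does not meet $\Phi(\D)$.
\end{lemma}

\begin{proof}
Otherwise, take a point of $\Sigma$ with the largest possible number $k\ge1$ of preimages in $\D$, and put $n=N-k\ge1$. Remove small open discs around these preimages from $\overline{\D}$, and call the remaining set $X$. Let $V$ be a sufficiently small disc around the chosen point. Each $w\in V\setminus\Sigma$ has exactly $n$ preimages in $X$. Each $w\in V\cap\Sigma$ has between $1$ and $n$ of them, and by the choice of $k$ they all lie on $\T$.

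The discriminant of the $n$ preimages is analytic and not identically zero on $V\setminus\Sigma$. By Rad\'o's theorem, a continuous function that is analytic off its zero set is analytic. Since $\Sigma$ has no isolated points, the discriminant cannot tend to $0$ at every point of $V\cap\Sigma$. So there are points $w_j\in V\setminus\Sigma$ tending to some $w_*\in V\cap\Sigma$ whose preimages in $X$ tend to $n$ distinct points $\zeta_1,\dots,\zeta_n\in\T$. These are all the preimages of $w_*$ in $X$.

Take disjoint closed neighbourhoods $H_i$ of $\zeta_i$ in $X$, and a disc $V'\subset V$ around $w_*$ whose preimage in $X$ is covered by their relative interiors. For small $\varepsilon$, the connected sets $\Phi(\D\cap\{|z-\zeta_i|<\varepsilon\})$ lie in $V'\setminus\Sigma$, and each contains $w_j$ for large $j$. So they lie in a single component $G$ of $V'\setminus\Sigma$. By compactness of $X$, their closures cover a disc $V''\subset V'$ around $w_*$.

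On $G$, the number of preimages in $H_i$ is constant, and hence equal to $1$. Therefore each point of $V''\subset\overline G$ has a preimage in every $H_i$. This preimage is unique, since there are at most $n$ in all. The preimage in $H_1$ thus defines a continuous injection $V''\to\overline{\D}$ that takes the value $\zeta_1\in\T$. This contradicts invariance of domain.
\end{proof}

By Lemma \ref{proper}, $\Phi$ maps $\D$ properly onto a component of the complement of the continuum $\Sigma$ in the Riemann sphere. This component is simply connected. So $\Phi=\psi\circ b$, where $\psi$ is univalent in $\D$ and $b$ is a Blaschke product of degree $N$ with $b(0)=0$. Since $b$ is locally invertible near $\T$, the map $\psi$ extends continuously to $\overline{\D}$. The extension is injective, for otherwise some point would have $2N$ preimages on $\T$ under $\Phi$. Thus $\Phi(\D)$ is a Jordan domain on the sphere. In particular, removing the closures does not change \eqref{spe}.

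Let $\lambda\notin\overline{\Phi(\D)}$ be arbitrary. Then $b=f\circ h$, where $f$ is continuous on the closed Jordan domain $h(\overline{\D})$ and analytic inside it. By Mergelyan's theorem, such an $f$ is a uniform limit of polynomials, so $bM\subset M$. Since $b(0)=0$, we can write $b=q/p$ with $q$ monic of degree $N$ and $p\in\Pol_N$. Hence $q=bp\in M$, and so $z^N\in M$. It follows that $zM\subset M$ and $M=H^2$. Proposition \ref{red} and the Godefroy--Shapiro Criterion complete the proof. \qed

\end{document}
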